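\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Beurling's theorem in several variables]{Beurling's theorem in several variables and its failure for the Hardy module over polydiscs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the bounded elements of the submodule generated by an arbitrary bounded function in the Bergman module over the polydisc or the ball, and in $H^p$ of the ball for $p<2$. In particular, such a function is cyclic if and only if Jensen's inequality is an equality for every Jensen measure of finite entropy. We then prove that for $H^2(\D^n)$, $n\ge2$, no family of measures gives a criterion of this kind. Finally, we show that the weak and strong completion problems for $H^\infty(\D^n)$ are not equivalent, which answers a question of Sarkar, Sasane and Wick.
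\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

In \cite{B}, Beurling showed that the submodule of $H^2(\D)$ generated by a function depends only on its inner factor. Write $[f]$ for the closure of the polynomial multiples of $f$ in the space under discussion, and call $f$ \emph{cyclic} if $[f]$ is the whole space. For bounded functions his result reads as follows.

\begin{thm}[Beurling]
Let $f\in H^\infty(\D)$ be nonzero, with inner factor $\theta$. A function $g\in H^\infty(\D)$ belongs to $[f]\subseteq H^2(\D)$ if and only if $|g|\le C|\theta|$ in $\D$ for some constant $C$. In particular, $f$ is cyclic if and only if $\log|f(0)|=\int_\T\log|f|$.
\end{thm}

In several variables, inner functions account for very few submodules. By the theorems of Mandrekar \cite{M} and of Sarkar, Sasane and Wick \cite{SSW}, on the polydisc they generate exactly the doubly commuting ones. Even the cyclic functions are not understood. Rudin \cite{R} found a bounded function on $\D^2$ which satisfies $\log|f(0)|=\int_{\T^2}\log|f|$ and is not cyclic. The problem of finding the correct criterion has remained open; see \cite{Y}, and \cite{He,N,AT} for partial results. For the Bergman space of the \emph{disc} it was solved by Korenblum \cite{K1,K2} and Roberts \cite{Ro}, by methods that rest on one-variable factorization.

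What does survive in several variables is the description of $|\theta|$ as the defect in Jensen's inequality,
\[
|\theta(a)|=|f(a)|\exp\Big(-\int_\T P_a\log|f|\Big),
\]
where $P_a$ is the Poisson kernel. The point is to use the right class of Jensen measures.

Let $\Omega$ be the polydisc $\D^n$ or the ball $\B_n$. Let $V$ be normalized volume on $\Omega$, and let $\sigma$ be normalized surface measure on $\partial\B_n$. We consider the closure of the polynomials in $L^p(\mu)$ in two cases:
\begin{itemize}
\item[(B)] $\mu=V$ and $0<p\le2$, which gives the Bergman modules $A^p(\D^n)$ and $A^p(\B_n)$;
\item[(H)] $\mu=\sigma$ and $0<p<2$, which gives the Hardy module $H^p(\B_n)$.
\end{itemize}

\begin{defin}
For $a\in\Omega$, let $\cJ_a$ be the set of \emph{Jensen densities of finite entropy}. These are the functions $\rho\ge0$ such that $\int\rho\,d\mu=1$, $\int\rho\log\rho\,d\mu<\infty$, and
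\begin{equation}\label{jensen}
\log|h(a)|\le\int\rho\log|h|\,d\mu
\end{equation}
for all polynomials $h$. The \emph{inner modulus} of $f\in H^\infty(\Omega)$ is
\[
\Theta_f(a):=\inf_{\rho\in\cJ_a}|f(a)|\exp\Big(-\int\rho\log|f|\,d\mu\Big),
\]
and the inner modulus of an ideal $I\subseteq H^\infty(\Omega)$ is
\[
\Theta_I(a):=\inf_{\rho\in\cJ_a}\ \sup_{f\in I}\ |f(a)|\exp\Big(-\int\rho\log|f|\,d\mu\Big).
\]
Terms with $f(a)=0$ are read as $0$.
\end{defin}

Our first main result is Beurling's theorem for these modules.

\begin{thm}\label{main}
In each of the cases \emph{(B)} and \emph{(H)}, the following statements are equivalent for $f,g\in H^\infty(\Omega)$:
\begin{itemize}
\item[(i)] $g\in[f]$.
\item[(ii)] $\Theta_g\le\Theta_f$ in $\Omega$.
\item[(iii)] $|g|\le C\Theta_f$ in $\Omega$ for some constant $C$.
\end{itemize}
Moreover, $f$ is cyclic if and only if $f(0)\ne0$ and
\[
\log|f(0)|=\int\rho\log|f|\,d\mu\qquad\text{for every }\rho\in\cJ_0.
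\]
\end{thm}

Thus $[f]=[g]$ if and only if $\Theta_f=\Theta_g$, and cyclicity does not depend on $p$ in the stated ranges. Nothing is assumed about the zeros or the boundary regularity of $f$.

In the Bergman case we can allow any set of bounded generators. Write $[I]$ for the closure of an ideal $I$.

\begin{thm}\label{ideals}
In case \emph{(B)}, let $I$ be an ideal of $H^\infty(\Omega)$ and let $g\in H^\infty(\Omega)$. Then
\[
|g|\le C\,\Theta_I^{\,n+2}\quad\Longrightarrow\quad g\in[I]\quad\Longrightarrow\quad|g|\le\|g\|_\infty\Theta_I.
\]
Moreover, $[I]=A^p(\Omega)$ if and only if $\Theta_I(0)=1$.
\end{thm}

The exponent $n+2$ cannot be replaced by $1$, as $I=(z_1^2,z_2^2)$ and $g=z_1z_2$ show.

One would expect Theorem~\ref{main} to hold for the Hardy module over the polydisc as well, perhaps with another class of measures. Our second main result shows that it does not: a geometric mean of cyclic functions need not be cyclic.

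\begin{thm}\label{nogo}
Let $n\ge2$ and $1<p<\infty$. There are a probability measure $\mathbb P$, a measurable family of zero-free functions $f_\omega$, and a zero-free function $f$, all in the unit ball of $H^\infty(\D^n)$, with the following properties.
\begin{itemize}
\item[(i)] Every $f_\omega$ is cyclic in $H^q(\D^n)$ for all $q<\infty$.
\item[(ii)] $\log|f|=\int\log|f_\omega|\,d\mathbb P(\omega)$ in $\D^n$ and almost everywhere on $\T^n$.
\item[(iii)] $f\circ\Phi$ is outer for every holomorphic map $\Phi:\D\to\D^n$.
\item[(iv)] $f$ is not cyclic in $H^p(\D^n)$.
\end{itemize}
\end{thm}

By Tonelli's theorem, any Jensen equality satisfied by all the $f_\omega$ is satisfied by $f$. This gives the following.

\begin{cor}
Let $n\ge2$ and $1<p<\infty$. Let $\mathcal R$ be any family of pairs $(a,\nu)$, where $a\in\D^n$ and $\nu$ is a finite positive measure on $\D^n\cup\T^n$, absolutely continuous on $\T^n$. Then the condition
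\[
\log|f(a)|=\int\log|f|\,d\nu\qquad\text{for all }(a,\nu)\in\mathcal R
\]
does not characterize cyclicity in $H^p(\D^n)$, even among bounded zero-free functions.
\end{cor}

The absence of inner--outer factorization also affects the Completion Problem (see \cite{To,BS} for background). Let $f$ be a column with entries in $H^\infty(\D^n)$. In the terminology of \cite{SSW}, the \emph{Strong Completion Problem} asks for a matrix $G$ such that $[\,f\ \ G\,]$ is invertible over $H^\infty(\D^n)$. The \emph{Weak Completion Problem} asks in addition that $G$ be inner, that is, $G^*G=I$ almost everywhere on $\T^n$. The two are equivalent for $n=1$, and \cite[Remark 1.5]{SSW} asks whether this remains so for $n\ge2$.

\begin{thm}\label{completion}
For all $n\ge2$ and $k\ge2$ there is a column $f\in(H^\infty(\D^n))^{k\times1}$ for which the Strong Completion Problem is solvable and the Weak Completion Problem is not.
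\end{thm}

\begin{rem}
Some restriction on the size of $f$ is needed in Theorem~\ref{main}, since Borichev and Hedenmalm \cite{BH} constructed a noncyclic $f\in A^2(\D)$ with $1/f\in A^2(\D)$. Our proof does not reach $H^2(\B_n)$. There the conditions of Theorem~\ref{main} are necessary, and we do not know whether they are sufficient.

Several of the tools are borrowed. The duality between plurisubharmonic functions and Jensen measures is due to Edwards (see \cite{G}), and its use together with $\db$-estimates is familiar from work on zero sets such as \cite{Kh}. Lemma~\ref{dual} combines this duality with the Gibbs variational principle. Approximation along increasing plurisubharmonic weights goes back to Taylor \cite{Ta}. The construction in Section~\ref{s2} is a generalized Riesz product.
\end{rem}

\begin{exa}
On $\B_2$ let $w=(1+z_1)/(1-z_1)$ and $f=e^{-w}$. Since $z_1$ is uniformly distributed in $\D$ under $\sigma$, we have $\int\log|f|\,d\sigma=-1=\log|f(0)|$. Take the harmonic measure at $z_1=0$ of the horodisc $\{\re w>t\}$, and average it over $0<t<1/2$. The result has a density $\rho(z_1)=O(|1+w|^2)$ with respect to area, and it integrates $\log|1+w|$. So $\rho(z_1)$, regarded as a function on $\partial\B_2$, belongs to $\cJ_0$. As $\int\rho\log|f|\,d\sigma=-1/4$, the function $f$ is not cyclic.
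\end{exa}

Theorems~\ref{main} and~\ref{ideals} are proved in Section~\ref{s1}, Theorem~\ref{nogo} in Section~\ref{s2}, and Theorem~\ref{completion} in Section~\ref{s3}.

\section{Beurling's Theorem for Bergman Modules and for the Ball}\label{s1}

In this section we represent the inner modulus by plurisubharmonic functions, and then use these as weights for the $\db$-equation.

Let $\|z\|$ be the norm on $\C^n$ whose unit ball is $\Omega$. The set $\cJ_a$ is not empty, because the image of $\mu$ under an automorphism taking $0$ to $a$ has a bounded density. Every $h\in H^\infty(\Omega)$ is a bounded limit of polynomials, pointwise in $\Omega$ and $\mu$-almost everywhere. Hence $fH^\infty\subseteq[f]$, and by Fatou's lemma \eqref{jensen} holds for all $h\in H^\infty(\Omega)$. It follows that
\begin{equation}\label{basic}
\Theta_I\le1,\qquad\Theta_{fH^\infty}=\Theta_f,\qquad|g|\le\|g\|_\infty\Theta_g.
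\end{equation}

\begin{lem}\label{nec}
If $g\in H^\infty(\Omega)\cap[I]$, then $\Theta_g\le\Theta_I$.
\end{lem}

\begin{proof}
Let $f_k\in I$ tend to $g$ in $L^p(\mu)$, and hence pointwise in $\Omega$. Fix $a$ with $g(a)\neq0$, a density $\rho\in\cJ_a$, and $0<\eps<1$. Young's inequality gives
\[
p\,\rho\log^+|f_k|\le\rho\log^+\rho+1+|f_k|^p.
\]
So the functions $\rho\log\max(|f_k|,\eps)$ are uniformly integrable. By Vitali's theorem their integrals tend to $\int\rho\log\max(|g|,\eps)\,d\mu$. Letting $\eps\to0$, we get
\[
\limsup_{k\to\infty}\int\rho\log|f_k|\,d\mu\le\int\rho\log|g|\,d\mu.
\]
Since $f_k(a)\to g(a)$, the lemma follows.
\end{proof}

The next lemma explains why finite entropy is the right condition.

\begin{lem}\label{dual}
Suppose that $\Theta_I(a)>0$ and $N\ge1$. Then there is a function
\begin{equation}\label{form}
\psi=\mathrm{const}+\sum_{i=1}^{m}t_i\log|f_i|,\qquad f_i\in I,\quad t_i>0,\quad\sum_i t_i=1,
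\end{equation}
such that $\psi(a)=\log\Theta_I(a)$ and $\int e^{N\psi}d\mu\le2$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the convex hull of the functions $\log|f/f(a)|$ with $f\in I$ and $f(a)\ne0$. Put $\tau=\inf_{\psi\in\mathcal C}\int e^{N\psi}d\mu$. It suffices to prove that $\tau\le\Theta_I(a)^{-N}$, and we may assume $\tau>0$.

Let $(\psi_k)$ be a minimizing sequence. Since $(\psi_k+\psi_l)/2\in\mathcal C$,
\[
\int\big(e^{N\psi_k/2}-e^{N\psi_l/2}\big)^2d\mu\le\int e^{N\psi_k}d\mu+\int e^{N\psi_l}d\mu-2\tau\longrightarrow0.
\]
Thus $e^{N\psi_k}\to\tau\rho$ in $L^1(\mu)$ for some probability density $\rho$.

Fix $\psi\in\mathcal C$, and put $Y=e^{N\psi}/(\tau\rho)$ on $\{\rho>0\}$. Since $\psi$ is bounded above, $Y\in L^1(\rho\,d\mu)$. For $0<t<1$ we have $(1-t)\psi_k+t\psi\in\mathcal C$, and letting $k\to\infty$ gives $\int Y^t\rho\,d\mu\ge1$. As $t\downarrow0$, the quotient $(Y^t-1)/t$ decreases to $\log Y$. Hence $\int\rho\log Y\,d\mu\ge0$. Using again that $\psi$ is bounded above, we see that $\rho$ has finite entropy and that
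\begin{equation}\label{gibbs}
N\int\psi\rho\,d\mu\ge\log\tau+\int\rho\log\rho\,d\mu\ge\log\tau\qquad(\psi\in\mathcal C).
\end{equation}
Let $h$ be a polynomial with $h(a)\neq0$, and let $f\in I$ with $f(a)\ne0$. Applying \eqref{gibbs} to the element of $\mathcal C$ given by $fh^k$ and letting $k\to\infty$, we obtain \eqref{jensen}. So $\rho\in\cJ_a$, and \eqref{gibbs} now gives $\Theta_I(a)\le\tau^{-1/N}$.
\end{proof}

We will use three known results.

\smallskip
\noindent(a) \emph{B\l ocki's estimate} \cite[Theorem 2]{Bl}. Let $\Phi$ be plurisubharmonic in $\Omega$, let $B$ be real and locally Lipschitz, and let $\alpha\in L^2_{\rm loc}$ be a $\db$-closed $(0,1)$-form. Suppose that
\[
i\partial B\wedge\db B\le H\,i\partial\db\Phi,\qquad i\bar\alpha\wedge\alpha\le H_1\,i\partial\db\Phi,
\]
where $H_1\ge0$ is locally bounded, $0\le H\le1$, and $H\le1/2$ on the support of $\alpha$. Then $\db v=\alpha$ has a solution with
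\[
\int(1-H)|v|^2e^{2B-\Phi}dV\le6\int H_1e^{2B-\Phi}dV.
\]

\noindent(b) \emph{Strong openness} (Guan and Zhou \cite{GZ}; see also \cite{L}). Let $\varphi_K$ be plurisubharmonic functions increasing to a function $\varphi_\infty$ that is locally bounded above. If $g$ is holomorphic and $|g|^2e^{-\varphi_\infty}$ is integrable near a point, then $|g|^2e^{-\varphi_K}$ is integrable near that point for some $K$.

\smallskip
\noindent(c) \emph{Skoda's division theorem} \cite{Sk}, in a special case. If $F=(f_1,\dots,f_m)$ has entries in $H^\infty(\Omega)$, and $G$ is holomorphic with $\int|G|^2|F|^{-2(n+2)}dV<\infty$, then $G=\sum f_ih_i$ with $h_i\in A^2(\Omega)$.

\smallskip
Let $\chi$ be the continuous function that equals $1$ on $[0,1/4]$, equals $0$ on $[1/2,1]$, and is linear in between.

\begin{lem}\label{dbar}
Let $\varphi_K\uparrow\varphi_\infty$ be as in \emph{(b)}, and let $g\in H^\infty(\Omega)$ satisfy $|g|^2\le e^{\varphi_\infty}$ almost everywhere in $\Omega$. Let $j\ge n$ and $x=\|z\|^{2j}$. Then there is a $K$ such that $\varphi=\varphi_K$ has the following properties. The function $|g|^2e^{-\varphi}$ is integrable on $\{x\le1/2\}$, and for every $0<\delta<1$ there is a $v$ such that $\chi(x)g-v$ is holomorphic and
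\begin{equation}\label{est}
\delta\int_\Omega|v|^2e^{-\varphi}x^{-1}(1-x)^{\delta-1}dV\le\frac{C_n}{j}.
\end{equation}
\end{lem}

\begin{proof}
The integrability holds for all large $K$, by (b) and compactness. The shell $\Sigma=\{1/4\le x\le1/2\}$ has volume $2^{-n/j}-4^{-n/j}\le n/j$. By dominated convergence we can therefore choose $K$ with $\int_\Sigma|g|^2e^{-\varphi}dV\le2n/j$.

Put $A=-\log(1-x)$. As a function of the plurisubharmonic function $\log x$, it has first derivative $x/(1-x)$ and second derivative $x/(1-x)^2$. Hence $A$ is plurisubharmonic and $i\partial A\wedge\db A\le x\,i\partial\db A$. Apply (a) with
\[
\Phi=\varphi+\log x+A,\qquad B=(1-\delta/2)A,\qquad\alpha=\db(\chi(x)g)=g\chi'(x)(1-x)\db A.
\]
We may take $H=(1-\delta/2)^2x$ and $H_1=16|g|^2\mathbf 1_\Sigma$. Then $1-H\ge\delta/2$. Also $e^{2B-\Phi}=e^{-\varphi}x^{-1}(1-x)^{\delta-1}$, which is at most $8e^{-\varphi}$ on $\Sigma$. This gives \eqref{est}.
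\end{proof}

We can now prove the two positive results together.

\begin{proof}[Proof of Theorems \ref{main} and \ref{ideals}]
The condition for cyclicity in Theorem~\ref{main} says precisely that $\Theta_f(0)=1$. Lemma~\ref{nec} and \eqref{basic} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and the second implication of Theorem~\ref{ideals}. Taking $g=1$, they also show that $\Theta_I(0)=1$ when $I$ is dense.

For the converse statements, put $I=fH^\infty$ and $\ell=1$ in Theorem~\ref{main}, and put $\ell=n+2$ in Theorem~\ref{ideals}. We must show that $g\in[I]$ in each of two situations: when $g\not\equiv0$ and $|g|\le\Theta_I^\ell$, and when $g=1$ and $\Theta_I(0)=1$. In the first, let $(a_k)_{k\ge1}$ be a dense sequence in $\{g\ne0\}$. In the second, let $a_k=0$ for all $k$.

\smallskip
\emph{The weights.} Fix $N_0\ge8n\ell$, and put $N_k=N_0+k$. Let $\psi_k$ be given by Lemma~\ref{dual} for $a_k$ and $N_k$. In case (H) the spherical means of the bounded plurisubharmonic function $e^{N_k\psi_k}$ increase to its mean over $\partial\B_n$. So in that case
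\begin{equation}\label{means}
\int e^{N_k\psi_k}d\nu\le2
\end{equation}
for every unitarily invariant probability measure $\nu$ on $\B_n$. In both cases \eqref{means} holds for $\nu=V$. The sub-mean inequality over $z+(1-\|z\|)\Omega$ then gives
\begin{equation}\label{pointwise}
e^{N_k\psi_k(z)}\le2(1-\|z\|)^{-2n}.
\end{equation}
In particular, $\Psi=\sup_k\psi_k$ is locally bounded above.

We claim that $\log|g|\le\ell\Psi$ almost everywhere in $\Omega$. In the first situation this holds at every $a_k$. It therefore holds everywhere for the upper semicontinuous regularization of $\Psi$, which equals $\Psi$ almost everywhere. In the second situation fix $t<1$. On $t\Omega$ the function $\psi_k$ has mean at least $\psi_k(0)=0$, and $\psi_k\le o(1)$ uniformly by \eqref{pointwise}. Hence $\psi_k\to0$ in $L^1(t\Omega)$, and $\Psi\ge0$ almost everywhere.

So Lemma~\ref{dbar} applies to $\varphi_K=2\ell\max_{k\le K}\psi_k$. For $j\ge n$, let $\varphi$ and $v$ be as in that lemma, and put $G=\chi(x)g-v$. By \eqref{form} there is a finite tuple $F$ of elements of $I$, depending on $j$ but not on $\delta$, such that
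\begin{equation}\label{sing}
e^{\varphi}\le C_j|F|^{2\ell}.
\end{equation}
If $I=fH^\infty$, we can take $F=f$.

\smallskip
\emph{Case} (B). It suffices to treat $p=2$. Take $\delta=1/2$. By \eqref{pointwise} and the inequality $1-x\le2j(1-\|z\|)$,
\[
e^{\varphi}\le2(1-\|z\|)^{-1/2}\le2\sqrt{2j}\,(1-x)^{-1/2}.
\]
Thus \eqref{est} gives $\int|v|^2dV=O(j^{-1/2})$, and $G\to g$ in $A^2(\Omega)$ as $j\to\infty$. Furthermore $\int|G|^2|F|^{-2\ell}dV<\infty$, by \eqref{sing} and Lemma~\ref{dbar}. In Theorem~\ref{main} this means that $G/f$ is square integrable, so its singularities are removable and $G\in fA^2\subseteq[f]$. In Theorem~\ref{ideals} it gives $G\in[I]$ by (c). Hence $g\in[I]$.

\smallskip
\emph{Case} (H). Here $I=fH^\infty$ and $\ell=1$, and it suffices to treat $1<p<2$. Define $q$ by $1/p=1/2+1/q$, and take $N_0\ge q$. Let $\nu_\delta$ be the unitarily invariant probability measure on $\B_n$ under which $x$ has density $\delta(1-x)^{\delta-1}$. Explicitly,
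\[
d\nu_\delta=\frac jn\,\delta(1-x)^{\delta-1}x^{1-n/j}\,dV.
\]
By \eqref{est}, $\int|v|^2e^{-\varphi}d\nu_\delta\le C_n$. By \eqref{means},
\[
\int\big(e^{\varphi/2}/2\big)^qd\nu_\delta\le1+\sum_k\int\big(e^{\psi_k}/2\big)^{N_k}d\nu_\delta\le2.
\]
H\"older's inequality and \eqref{sing} now yield
\[
\|G\|_{L^p(\nu_\delta)}\le C,\qquad\|G/f\|_{L^2(\nu_\delta)}\le C_j',
\]
where $C$ is independent of $j$ and $\delta$, and $C_j'$ is independent of $\delta$. As before, $G/f$ is holomorphic. Near the origin $v=g-G$ is holomorphic and $|v|^2\|z\|^{-2j}$ is integrable. So $G$ and $g$ have the same Taylor coefficients up to degree $j-n$.

Keep $j$ fixed and let $\delta\to0$. Integral means increase with the radius, and $\nu_\delta\{\|z\|>t\}=(1-t^{2j})^\delta\to1$ for every $t<1$. Hence a subsequence of the functions $G/f$ converges locally uniformly to some $h_j\in H^2(\B_n)$ with $\|fh_j\|_{H^p}\le C$. The function $fh_j$ lies in $[f]$ and agrees with $g$ up to degree $j-n$. Therefore $fh_j\to g$ weakly in $H^p(\B_n)$, and $g\in[f]$.
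\end{proof}

\section{Cyclic Vectors in the Hardy Module over the Polydisc}\label{s2}

The proof of Theorem~\ref{nogo} rests on the existence of subsets of $\T^2$ on which polynomials of very high degree can be made exponentially small, but which nevertheless almost carry a signed representing measure. We first introduce a capacity that measures the former property.

Integrals over tori are taken with respect to Haar probability measure. Let $\cT_+$ and $\cT_-$ be the spaces of real trigonometric polynomials on $\T^2$ with spectrum in $\{\alpha_1\alpha_2>0\}$ and $\{\alpha_1\alpha_2<0\}$, respectively. Write $z^N=(z_1^N,z_2^N)$ and $\phi^{[N]}(z)=\phi(z^N)$. If $A$ is a real trigonometric polynomial and $X\in\cT_\pm$, then
\begin{equation}\label{spec}
AX^{[N]}\in\cT_\pm\quad\text{whenever $N$ exceeds the degree of $A$.}
\end{equation}
If $Q$ is continuous on $\T^2\times\T^2$, then
\begin{equation}\label{indep}
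\lim_{N\to\infty}\int_{\T^2}Q(z,z^N)=\iint Q.
\end{equation}

Let $\cG=1+z_1z_2\,\C[z_1,z_2]$. For a real continuous function $\phi$ on $\T^2$ put
\[
c(\phi):=\inf_{G\in\cG}\log\|Ge^{\phi}\|_\infty.
\]
The functional $c$ is monotone, subadditive and $1$-Lipschitz, and it commutes with the addition of constants. Jensen's inequality gives $c(\phi)\ge\int\phi$, so $c(0)=0$. Every $X\in\cT_+$ equals $\re P$ for some $P\in z_1z_2\,\C[z_1,z_2]$, and $e^{\pm P}$ are uniform limits of elements of $\cG$. Hence
\begin{equation}\label{inv}
c(\phi+X)=c(\phi)\qquad(X\in\cT_+).
\end{equation}
In particular, $c(\phi)=\int\phi$ if $\phi$ depends only on $z_1z_2$. By subadditivity the limit
\[
c_\infty(\phi):=\lim_{t\to\infty}c(t\phi)/t=\inf_{j\in\mathbb N}c(j\phi)/j
\]
exists. It has the same properties as $c$, and it is positively homogeneous.

\begin{lem}\label{gate}
Let $\phi\ge0$ be continuous, with $c_\infty(\phi)<\gamma$. There is a constant $C=C(\phi,\gamma)$ with the following property. If $\mathcal A$ is a compact set of nonnegative functions in $C(\T^2)$ and $\eps>0$, then for all large $N$ and all $A\in\mathcal A$,
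\[
c(A\phi^{[N]})\le c(\gamma A)+c(C\min(1,A))+\eps.
\]
Consequently, $\limsup_{N}c_\infty(A\phi^{[N]})\le c_\infty(A)\,c_\infty(\phi)$ for every continuous $A\ge0$.
\end{lem}

\begin{proof}
Choose $j\in\mathbb N$ and $G\in\cG$ with $\log|G|\le j(\gamma-\phi)$ on $\T^2$. For $t=j(k+\vartheta)$, where $k\ge0$ is an integer and $0\le\vartheta<1$, put $G_t=G^k(1-\vartheta+\vartheta G)$. This element of $\cG$ depends continuously on $t\ge0$. With $C=\|G\|_\infty+j\|\phi\|_\infty$ we have
\[
\log|G_t|\le t(\gamma-\phi)+C\vartheta\le t(\gamma-\phi)+C\min(1,t).
\]
Fix $A$ and write $G_{A(z)}(w)=1+\sum b_\alpha(z)w^\alpha$. The sum is finite, it involves only indices with $\alpha_1,\alpha_2\ge1$, and the $b_\alpha$ are continuous. Replace them by close trigonometric polynomials, and put $w=z^N$. For large $N$ the result lies in $\cG$, and it shows that
\[
c\big(A\phi^{[N]}-\gamma A-C\min(1,A)\big)\le\eps/2.
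\]
The left side is Lipschitz in $A$, uniformly in $N$. So for large $N$ it is at most $\eps$ on all of $\mathcal A$, and subadditivity gives the first assertion.

Applied to $mA$, this gives $\limsup_Nc_\infty(A\phi^{[N]})\le(c(\gamma mA)+C)/m$. Now let $m\to\infty$ and $\gamma\downarrow c_\infty(\phi)$.
\end{proof}

The geometry of the bidisc enters through the polynomials
\[
Z_d:=\frac1{\sqrt d}\sum_{k=1}^dz_1^{2^k}\,\bar z_2^{\,2^{d+1-k}}.
\]
On $\T^2$ we have $\re Z_d\in\cT_-$ and $|Z_d|^2-1\in\cT_+$. Since $Z_d$ is lacunary in $z_1$, the norms $\|Z_d\|_q$ are bounded in $d$ for each $q<\infty$ \cite[Chapter V]{Z}.

\begin{lem}\label{key}
There is an absolute constant $C$ such that $c_\infty(\re Z_d)\le C/\sqrt d$.
\end{lem}

\begin{proof}
In $\D^2$ put $y_i=-\log|z_i|$ and $s=(2^{d+1}y_1y_2)^{1/4}$, and let
\[
\psi=\frac{C_0}{1+s}-\sqrt d\,\re Z_d.
\]
This function is continuous in $\D^2$ and vanishes on $\{z_1z_2=0\}$. We claim that it is plurisubharmonic if $C_0$ is a large absolute constant.

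It suffices to check this off $\{z_1z_2=0\}$. Use coordinates $z_i=e^{-w_i}$, so that $y_i=\re w_i$, and evaluate Levi forms on the vector $(y_1\eta_1,y_2\eta_2)$ with $|\eta|=1$. We have $y_i^2\,\partial^2s/\partial y_i^2=-3s/16$ and $y_1y_2\,\partial^2s/\partial y_1\partial y_2=s/16$. Since $1/(1+s)$ is convex in $s$, its Levi form is at least $s/(32(1+s)^2)$.

Put $x_k=2^ky_1$ and $x_k'=2^{d+1-k}y_2$, so that $x_kx_k'=s^4$ and $x_k+x_k'\ge2s^2$. The Levi form of $\sqrt d\,\re Z_d$ has modulus at most
\[
s^4\sum_ke^{-x_k-x_k'}\le s^4e^{-s^2}\sum_k\frac{2}{\max(x_k,x_k')}\le8s^2e^{-s^2}.
\]
The last step holds because the numbers $\max(x_k,x_k')$ form at most two geometric progressions of ratio $2$, with all terms at least $s^2$. The claim follows.

Choose $t<R<1$ such that $\psi(tz)\le C_0+1-\sqrt d\,\re Z_d(z)$ for $z\in\T^2$. Choose $0<\eps<t^2$ such that $\psi\ge-1$ on $R\D^2\cap\{|z_1z_2|\le\eps\}$. Let $\chi_0$ be a smooth function of $|z_1z_2|$ that equals $1$ near $0$ and vanishes for $|z_1z_2|\ge\eps$. By H\"ormander's theorem \cite[Theorem 4.4.2]{Ho}, for each $j$ the equation $\db v=\db\chi_0/(z_1z_2)$ has a solution in $R\D^2$ with
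\[
\int_{R\D^2}|v|^2e^{-2j\psi}dV\le C_1e^{2j}.
\]
The function $G=\chi_0-z_1z_2v$ is holomorphic, and it equals $1$ on $\{z_1z_2=0\}$. The sub-mean inequality on small balls gives $|G(tz)|\le C_2e^{j(\psi(tz)+2)}$ on $\T^2$. Here $C_1$ and $C_2$ do not depend on $j$. The Taylor polynomials of $G(tz)$ belong to $\cG$ and converge uniformly on $\T^2$. Letting $j\to\infty$, we get $c_\infty(\sqrt d\,\re Z_d)\le C_0+3$.
\end{proof}

In the next lemma it is essential that $C_r$ does not depend on $\Lambda$.

\begin{lem}\label{test}
For $2\le r<\infty$ there is a constant $C_r\ge1$ with the following property. For every $\Lambda\ge0$ there are trigonometric polynomials $E$ and $\kappa$ such that
\[
0\le E\le1,\qquad c_\infty(E)<\tfrac34,\qquad\kappa\in1+\cT_-,\qquad\int|\kappa|^re^{\Lambda(1-E)}\le C_r.
\]
\end{lem}

\begin{proof}
Let $L$ be a large integer and $a=L^{-1/2}$. Put
\[
Y=\frac{|1+aZ_d|^2}{1+a^2}=1+\Delta,\qquad\Delta=\frac{2a\re Z_d+a^2(|Z_d|^2-1)}{1+a^2}.
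\]
By \eqref{inv} and Lemma~\ref{key}, we can choose $d=d(L)$ so that $c_\infty(Y)^L<3/2$. The constants below do not depend on $L$ or $d$.

We first work on the probability space $(\T^2)^L$. Let $Y_i$, $\Delta_i$ and $W_i$ denote $Y$, $\Delta$ and $Z_d$ evaluated at the $i$-th coordinate, and let $M_i=Y_1\cdots Y_i$, with $M_0=1$. We have $\E\Delta=0$ and $\|\Delta\|_q=O(a)$ for each integer $q$. Hence $\E Y^q\le1+O(1/L)$, and every moment of $M_i$ is bounded uniformly in $i$ and $L$. On the other hand, $\E\Delta^2\ge2a^2/(1+a^2)^2$, so $\liminf_L\|M_L\|_2\ge e$. With $\Gamma(x)=(x-2)_+^2$, the triangle inequality gives
\[
\E\,\Gamma(M_L)\ge(\|M_L\|_2-2)^2\ge1/4\qquad\text{for large }L.
\]

Put $\Gamma_i(x)=\E\,\Gamma(xY_{i+1}\cdots Y_L)$. Then $\Gamma_i(M_i)$, $0\le i\le L$, is a martingale running from $\E\,\Gamma(M_L)$ to $\Gamma(M_L)$. The derivatives $\Gamma_i'$ vanish at $0$ and are uniformly Lipschitz. By Taylor's formula,
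\[
\Gamma_i(M_i)=\Gamma_i(M_{i-1})+A_i\re W_i+R_i,\qquad A_i=\frac{2a}{1+a^2}M_{i-1}\Gamma_i'(M_{i-1}),
\]
where $|R_i|\le CM_{i-1}^2\big(\Delta_i^2+a^2\big||W_i|^2-1\big|\big)$. So the $i$-th martingale difference is $A_i\re W_i+R_i'$, where $R_i'$ is $R_i$ minus its mean in the $i$-th coordinate, and $\|R_i'\|_r=O(1/L)$. The $R_i'$ are themselves martingale differences. Burkholder's inequality \cite{Bu} gives
\[
\Big\|\sum_iR_i'\Big\|_r\le C\Big(\sum_i\|R_i'\|_r^2\Big)^{1/2}=O(L^{-1/2}).
\]
Define
\[
E=\min(1,M_L/2),\qquad\kappa=1+\frac{\sum_iA_i\re W_i}{\E\,\Gamma(M_L)},\qquad b=\frac{\Gamma(M_L)}{\E\,\Gamma(M_L)}.
\]
Then $\|\kappa-b\|_r=O(L^{-1/2})$, the norm $\|b\|_r$ is bounded, and $b=0$ wherever $E<1$. Fix $L$ so large that $e^{\Lambda/r}\|\kappa-b\|_r\le1$. We obtain $\|\kappa e^{\Lambda(1-E)/r}\|_r\le\|b\|_r+1$.

It remains to pass to $\T^2$. Replace each $A_i$ by a close real trigonometric polynomial in the first $i-1$ coordinates. Substitute $z^{N_i}$ for the $i$-th coordinate, choosing $N_1,\dots,N_L$ successively large. By \eqref{indep}, the integral of $|\kappa|^re^{\Lambda(1-E)}$ changes as little as we please. By \eqref{spec}, $\kappa\in1+\cT_-$. By Lemma~\ref{gate}, $c_\infty(M_L)<3/2$, and so $c_\infty(E)<3/4$. Finally, replace $E$ by a close Fej\'er mean.
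\end{proof}

The example is obtained by applying Lemma~\ref{test} at infinitely many scales.

\begin{proof}[Proof of Theorem \ref{nogo}]
A function of $(z_1,z_2)$ is cyclic in $H^p(\D^n)$ if and only if it is cyclic in $H^p(\D^2)$. So we may take $n=2$. Let $r=\max(2,p/(p-1))$. Let $J_k\subset\T$ be the closed arc centred at $1$ of measure $\eps_k=2^{-k}/(4C_r)$. Let $\mathbb P$ be the product of the uniform probability measures on the $J_k$, $k\ge1$.

\smallskip
\emph{The construction.} We will define nonnegative trigonometric polynomials $M_k^\omega$ and $s_k^\omega$, depending continuously on $\omega_1,\dots,\omega_k$ and of degree bounded in $\omega$. We will also define $\kappa_k\in1+\cT_-$, independent of $\omega$. Write $M_k$ and $s_k$ for the averages of $M_k^\omega$ and $s_k^\omega$ over $\omega$. Starting from $M_0^\omega=\kappa_0=1$ and $s_0^\omega=0$, we arrange that
\begin{gather}
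s_k^\omega+M_k^\omega\in1+\cT_+,\label{p1}\\
s_k^\omega\ge s_{k-1}^\omega,\qquad c(s_k^\omega-s_{k-1}^\omega)\le c(M_{k-1}^\omega),\label{p2}\\
c(tM_k^\omega)\le c(\tfrac34tM_{k-1}^\omega)+2^{1-k}\qquad(0\le t\le1),\label{p3}\\
\int|\kappa_k|^re^{rs_k}\le(1+2^{-k})\int|\kappa_{k-1}|^re^{rs_{k-1}}.\label{p4}
\end{gather}

Suppose that step $k-1$ is complete, and put $B=\sup_\omega\|M_{k-1}^\omega\|_\infty$. Take $E$ and $\kappa$ from Lemma~\ref{test} with $\Lambda=rB/\eps_k$. Let $C=C(E,3/4)$ be the constant of Lemma~\ref{gate}. Let $F$ be a Fej\'er kernel on $\T$, of degree so high that
\begin{equation}\label{fejer}
C\int_\T\min(1,BF)\le2^{-k}.
\end{equation}
Let $\widetilde F(\xi)$ be the average of $F(\omega_k\xi)$ over $\omega_k\in J_k$. Then $\widetilde F\le1/\eps_k$, and $\widetilde F\to0$ uniformly off the doubled arc $2J_k$ as the degree of $F$ grows. Let $\beta:\T\to[0,1]$ be continuous, equal to $1$ on $2J_k$ and to $0$ off $3J_k$. On $\T\times\T^2$ put
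\[
Q(\xi,w)=\big|1+\beta(\xi)(\kappa(w)-1)\big|^r\exp\big(rB\widetilde F(\xi)(1-E(w))\big).
\]
The integral of $Q$ over $\xi\in2J_k$ is at most $2\eps_kC_r$. By convexity, its integral over the remaining $\xi$ is at most $(1+o(1))(1+\eps_kC_r)$. We fix the degree of $F$ so high that $\iint Q<1+2^{-k}$. We then replace $\beta$ by a real trigonometric polynomial for which this is still true.

For integers $N$ and $N'$, put $\xi=(z_1z_2)^N$ and $K^\omega=F(\omega_k\xi)$, and define
\begin{gather*}
M_k^\omega=M_{k-1}^\omega K^\omega E^{[N']},\qquad s_k^\omega=s_{k-1}^\omega+M_{k-1}^\omega K^\omega(1-E^{[N']}),\\
\kappa_k=\kappa_{k-1}\big(1+\beta(\xi)(\kappa^{[N']}-1)\big).
\end{gather*}
Choose first $N$ and then $N'$ large. By \eqref{spec} we have $\kappa_k\in1+\cT_-$ and $M_{k-1}^\omega(K^\omega-1)\in\cT_+$. Together with \eqref{inv}, this gives \eqref{p1} and \eqref{p2}.

Next apply Lemma~\ref{gate} to the compact family of functions $A=tM_{k-1}^\omega K^\omega$. We have $c(\frac34A)=c(\frac34tM_{k-1}^\omega)$ by \eqref{inv}. Since $A\le BK^\omega$ and $K^\omega$ depends only on $z_1z_2$, \eqref{fejer} gives $c(C\min(1,A))\le2^{-k}$. This proves \eqref{p3}.

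Lastly, $s_k\le s_{k-1}+B\widetilde F(\xi)(1-E^{[N']})$, and so
\[
|\kappa_k|^re^{rs_k}\le|\kappa_{k-1}|^re^{rs_{k-1}}\,Q\big((z_1z_2)^N,z^{N'}\big).
\]
Two applications of \eqref{indep} give \eqref{p4}.

\smallskip
\emph{The functions.} By \eqref{p1} and \eqref{inv}, $c(tM_i^\omega)\le t$ for $t\ge0$. Iterating \eqref{p3} from $k$ down to $i=\lfloor k/2\rfloor$, we find that
\begin{equation}\label{decay}
\int M_k^\omega\le c(M_k^\omega)\le\eta_k:=(3/4)^{k-i}+2^{1-i},\qquad\sum_k\eta_k<\infty.
\end{equation}
By \eqref{p1} and \eqref{decay}, the increasing sequence $s_k^\omega$ converges in $L^1(\T^2)$, uniformly in $\omega$. Its limit $s^\omega$ has mean $1$ and spectrum in $\{0\}\cup\{\alpha_1\alpha_2>0\}$. The same is then true of $s=\int s^\omega d\mathbb P=\lim s_k$. The Poisson integrals of $s^\omega$ and $s$ are therefore the real parts of holomorphic functions $U_\omega$ and $U$ that equal $1$ at the origin. Put
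\[
f_\omega=e^{-U_\omega},\qquad f=e^{-U}.
\]
These functions have boundary moduli $e^{-s^\omega}$ and $e^{-s}$, and (ii) holds.

\smallskip
\emph{Proof of} (i). Fix $\omega$. By \eqref{p2} and \eqref{decay} there are $G_k\in\cG$ with $\log|G_k|\le2\eta_{k-1}-(s_k^\omega-s_{k-1}^\omega)$ on $\T^2$. Put $\tau_m=2\sum_{k\ge m}\eta_k$. The products $G_{m+1}\cdots G_l$ are bounded by $e^{\tau_m}$. Let $g_m$ be a weak-$*$ cluster point of them as $l\to\infty$. Then
\[
g_m(0)=1,\qquad\log|g_m|\le\tau_m+s_m^\omega-s^\omega\le\tau_m\quad\text{a.e. on }\T^2.
\]
Since $\log|g_m|$ is dominated by the Poisson integral of its boundary values and $s_m^\omega$ is bounded, $g_m\in f_\omega H^\infty$. Moreover $\|g_m-1\|_2^2\le e^{2\tau_m}-1\to0$. Being uniformly bounded, the $g_m$ tend to $1$ in every $H^q$ with $q<\infty$.

\smallskip
\emph{Proof of} (iii). The inner factor $\theta$ of $f_\omega\circ\Phi$ divides $g_m\circ\Phi$. So $|\theta(0)|\ge e^{-\tau_m}|g_m(\Phi(0))|\to1$, and $f_\omega\circ\Phi$ is outer. By (ii) and Fatou's lemma,
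\[
\int_\T\log\frac1{|f\circ\Phi|}\ge\int\!\!\int_\T\log\frac1{|f_\omega\circ\Phi|}\,d\mathbb P=\log\frac1{|f(\Phi(0))|}.
\]
Hence $f\circ\Phi$ is outer.

\smallskip
\emph{Proof of} (iv). By \eqref{p4}, $\|\kappa_ke^{s_k}\|_r\le e^{1/r}\le e^{1/2}$. Let $h$ be a polynomial. Since $\kappa_k\in1+\cT_-$,
\[
|h(0)|=\Big|\int h\kappa_k\Big|\le e^{1/2}\|he^{-s_k}\|_p\longrightarrow e^{1/2}\|hf\|_p.
\]
As $f(0)=e^{-1}$, it follows that $|g(0)|\le e^{-1/2}\|g\|_p$ for every $g\in[f]$. Thus $1\notin[f]$.
\end{proof}

\section{The Weak Completion Problem for the Polydisc}\label{s3}

Fix $k\ge2$, and let $P(t)=(1+(2t)^k,\,t,\,\dots,\,t^{k-1})$, regarded as a column. We write $u\cdot v=\sum u_iv_i$. The obstruction comes from the following one-variable lemma.

\begin{lem}\label{onevar}
Let $\theta$ be an inner function on $\D$ with $|\theta(0)|\le2/3$. Let $\nu:\D\to\C^k$ be holomorphic, with $|\nu|\le1$ and $|P(\theta)\cdot\nu|\ge\delta>0$ in $\D$. Then $1-|\nu(0)|^2\ge c_k\delta^2$, where $c_k>0$ depends only on $k$.
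\end{lem}

\begin{proof}
The polynomial $P\cdot\nu(0)$ has a zero $t_0$ with $|t_0|\le1/2$. Indeed, it vanishes at $0$ if $\nu_1(0)=0$, and otherwise the product of its $k$ zeros has modulus $2^{-k}$. The inner function $b=(\theta-t_0)/(1-\bar t_0\theta)$ satisfies $|b(0)|\le7/8$, and
\[
h:=\frac{P(\theta)\cdot\nu(0)}{P(\theta)\cdot\nu}\in bH^\infty(\D).
\]
Hence $\|1-h\|_2^2\ge1-|b(0)|^2\ge15/64$. On the other hand,
\[
\|1-h\|_2^2\le\delta^{-2}\|P\|_\infty^2\|\nu-\nu(0)\|_2^2\le\delta^{-2}\|P\|_\infty^2\big(1-|\nu(0)|^2\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{completion}]
Let $O\subset\T$ be open and dense, of measure less than $1$, and put $W=\{\zeta\in\T^n:\zeta_1\bar\zeta_2\in O\}$. Every positive, bounded, lower semicontinuous function on $\T^n$ is almost everywhere the modulus of a function in $H^\infty(\D^n)$ \cite[Theorem 3.5.3]{R}. So there is a $u\in H^\infty(\D^n)$ with $|u|=1$ a.e. on $W$ and $|u|=1/2$ a.e. off $W$. The set $W$ is invariant under multiplication by unimodular scalars. By Fubini's theorem, the slice $\lambda\mapsto u(\lambda\zeta)$ is therefore inner for almost every $\zeta\in W$, and bounded by $1/2$ for almost every $\zeta\notin W$.

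Put $f=P(u)$. Subtracting $2^ku$ times the last entry from the first turns the first entry into $1$. So elementary row operations over $H^\infty(\D^n)$ reduce $f$ to the first basis vector, and the Strong Completion Problem is solvable.

Suppose that $[\,f\ \ G\,]$ is invertible and $G$ is inner. Let $\nu$ be the vector of cofactors of the first column. Then $|f\cdot\nu|=|\det[\,f\ \ G\,]|\ge\delta$ in $\D^n$ for some $\delta>0$. By the Cauchy--Binet formula, $|\nu|^2=\det G^*G=1$ a.e. on $\T^n$, and so $|\nu|\le1$ in $\D^n$.

Choose $\zeta_0\notin W$ such that the slice of $u$ at $\zeta_0$ is bounded by $1/2$ and $|\nu(t\zeta_0)|\to1$ as $t\uparrow1$. Fix $0<t<1$. Since $W$ is open and dense, there are points $\zeta$ arbitrarily close to $\zeta_0$ at which the slice of $u$ is inner and $|u(t\zeta)|\le2/3$. Compose the slices of $u$ and $\nu$ at such a point with an automorphism of $\D$ taking $0$ to $t$. Lemma~\ref{onevar} then gives $1-|\nu(t\zeta)|^2\ge c_k\delta^2$. Letting $\zeta\to\zeta_0$ and then $t\uparrow1$, we reach a contradiction.
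\end{proof}

\end{document}
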